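\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\cl{\mathit{cl}}
\def\lk{\mathit{lk}}

\begin{document}
\title{Flag spheres with small stable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that among $n$-vertex flag spheres of dimension $3$ or $4$, the least possible size of a maximum stable set is $n^{1/2+o(1)}$. Chudnovsky and Nevo conjectured linear growth; our construction refutes this in every dimension greater than $2$. In dimension $d-1$ we raise their lower bound to $\frac14 n^{1/\lfloor d/2\rfloor}$, and we give an upper bound whose exponent tends to $0$ as $d$ grows.
\end{abstract}

\section{Introduction}
A set of vertices of a graph $G$ is \emph{stable} if its members are pairwise non-adjacent, and $\alpha(G)$ is the largest size of such a set. A simplicial complex is \emph{flag} if it equals the clique complex $\cl(G)$ of its graph $G$. For a complex $\Delta$ with graph $G$ we write $\alpha(\Delta)=\alpha(G)$. How small can $\alpha(\Delta)$ be when $\Delta$ is a flag sphere? Chudnovsky and Nevo~\cite{CN} introduced the function
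$$
\alpha(d,n)=\min\{\alpha(\Delta):\ \Delta \text{ is a flag $(d-1)$-sphere on $n$ vertices}\},
$$
and proposed a formula for it.

\begin{conjecture}[\cite{CN}]\label{conj:CN}
If $d\ge2$ and $n\ge 2d$, then $\alpha(d,n)=\lceil\frac{n+d-3}{2(d-1)}\rceil$.
\end{conjecture}

They verified it for $d\le3$. For $d\ge4$ they proved the lower bound $\frac14n^{1/(d-2)}$ and an upper bound linear in $n$, about $\frac{2n}{3d}$ for large $d$. To our knowledge neither bound has been improved. The closest later work is by Newman~\cite{Newman}, who found flag $3$-spheres with chromatic number $n^{1/4-o(1)}$. His spheres contain a Ramsey graph, but on a vanishing fraction of the vertices, so they leave Conjecture~\ref{conj:CN} open. The opposite problem, of maximizing $\alpha(\Delta)$, is treated in~\cite{Shah,DFLWZ}, and applications of stable sets to face numbers appear in~\cite{CN,NZ}.

We improve both bounds.

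\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $d\ge4$ and $n\ge2d$,
$$
\tfrac14\,n^{1/\lfloor d/2\rfloor}\ \le\ \alpha(d,n)\ \le\ \sqrt n\; e^{C\sqrt{\log n\log\log n}}.
$$
In particular, Conjecture~\ref{conj:CN} fails for every $d\ge4$, and both $\alpha(4,n)$ and $\alpha(5,n)$ equal $n^{1/2+o(1)}$.
\end{theorem}

Newman also showed that flag $3$-spheres are $4\sqrt n$-colorable, and asked for the true rate of growth~\cite[Question 2]{Newman}. Since $\chi\ge n/\alpha$, his upper bound has the right exponent.

\begin{corollary}
The largest chromatic number of the graph of an $n$-vertex flag $3$-sphere is $n^{1/2-o(1)}$.
\end{corollary}

For the upper bound we partition almost all vertices into blocks in $O(\log n)$ different ways, and put a random dense bipartite graph on part of each block. Random bipartitions of blocks are a known source of Ramsey graphs; see Dudek and R\"odl~\cite{DR} and Mattheus and Verstra\"ete~\cite{MV}. We exclude unwanted triangles with a Behrend set~\cite{Behrend}, as Ruzsa and Szemer\'edi did~\cite{RS}. The main work is to arrange this graph so that it extends to a flag $3$-sphere with only $n^{1/2+o(1)}$ further vertices. The lower bound combines the Dehn--Sommerville relations with clique counting in the manner of Moon and Moser~\cite{MM}.

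Our second result shows that $\sqrt n$ is not the answer in all dimensions.

\begin{theorem}\label{thm:large}
Fix $k\ge4$ and $d\ge2(2k)^{k^2}$. Then $\alpha(d,n)=O(n^{4/k})$.
\end{theorem}

Thus $\alpha(d,n)=O(n^{\theta_d})$ with $\theta_d=O(\sqrt{\log\log d/\log d})$. We do not determine the exponent for any $d\ge6$. We expect the lower bound to be the truth.

\begin{conjecture}
For every fixed $d\ge4$, $\alpha(d,n)=n^{1/\lfloor d/2\rfloor+o(1)}$.
\end{conjecture}

The same exponent occurs for graphs with no clique of size $\lfloor d/2\rfloor+1$, by Brada\v c's theorem on off-diagonal Ramsey numbers~\cite{Bradac}.

\textbf{Outline}: Section~\ref{sec:construction} constructs the $3$-spheres and deduces the upper bound of Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:large} proves Theorem~\ref{thm:large}.

\section{The construction}\label{sec:construction}
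We define a complex $K$, bound its stable sets, show that it is flag, and then complete it to a sphere. Let $n$ be large, and put $J=4\lceil\log_2n\rceil$ and $m=\lfloor\sqrt n/J\rfloor$. We need the following standard form of Behrend's construction.

\begin{lemma}\label{lem:behrend}
There are integers $0\le a_1<\dots<a_r<m$, where $r\ge m\,e^{-O(\sqrt{\log n\log\log n})}$, with the following property. If $\lambda,\mu$ are positive integers, $\lambda+\mu\le J$, and $\lambda a_i+\mu a_{i'}=(\lambda+\mu)a_{i''}$, then $i=i'=i''$.
\end{lemma}
\begin{proof}
Let $h=\lceil\sqrt{\log m/\log J}\,\rceil$ and $b=\lfloor m^{1/h}/J\rfloor$. Some sphere centered at the origin contains at least $b^h/(hb^2)\ge m(2J)^{-h}m^{-2/h}/h$ points of $\{0,\dots,b-1\}^h$. Read these points as integers in base $Jb$. No carries occur in the equation, so it holds for the points themselves, and strict convexity forces them to coincide.
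\end{proof}

Let $L$ be an integer with $L\ge40Jm$ and $r(L+1)\le n$; we fix it at the end of the section. Note that $r\le m\le L$.

\begin{itemize}
\item \emph{Rows.} For $1\le i\le r$, row $i$ is the path with vertices $(i,0),\dots,(i,L)$. Form a cycle $Z$ that traverses rows $1,\dots,r$ in order, the odd rows forwards and the even rows backwards, with two new \emph{connector} vertices between cyclically consecutive rows.

\item \emph{Sheets.} For $1\le j\le J$ put $\delta_j=2J+2j-1$. These numbers are odd and lie between $2J$ and $4J$, so none divides another. Each residue class $i_1<i_2<\cdots$ of row indices modulo $\delta_j$ gives a \emph{sheet of round $j$}. There are $T\le4J^2$ sheets in all. Draw the sheet in the plane, placing $(i_h,x)$ at the point $(y_j(i_h,x),h)$, where
$$
y_j(i,x)=x+j+16ja_i .
$$
Its rows become horizontal segments of length $L$. They move to the right as $h$ grows, by at most $16Jm\le 2L/5$ in total.

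\item \emph{Strips and columns.} A \emph{box} of the sheet is a rectangle $[4c,4c+4]\times[h,h+1]$, with $c,h$ integers, whose two horizontal sides lie in rows. The boxes with a given $h$ form a \emph{strip}, and those with a given $c$ form a \emph{column}. Strips and columns are rectangles. Any two consecutive rows of the sheet have a strip between them, and the sheet has at most $L$ columns.

\item \emph{Ladders.} Consider a column, and number its rows $1,\dots,\ell$ upwards. For each $s\le \ell$ toss a fair coin to decide whether the vertices $(p_s,q_s)$ of its $s$th row are those with abscissas $(4c+1,4c+2)$ or $(4c+2,4c+3)$. All coins, over all columns of all sheets, are independent. Triangulate each box with straight edges on its ten vertices, so that $p_sp_{s+1}$, $p_sq_{s+1}$ and $q_sq_{s+1}$ are edges. The non-horizontal edges are called \emph{rungs}. The paths $P=p_1\cdots p_\ell$ and $Q=q_1\cdots q_\ell$ cut the column into three discs: the \emph{ladder} between them, and two \emph{sides}.

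\item \emph{Tetrahedra.} For each column take the tetrahedra $\{p_s,p_{s+1},q_t,q_{t+1}\}$ with $1\le s<t<\ell$. Their new edges are the \emph{long edges} $p_sq_t$ with $t\ge s+2$. The discs $p_1*Q$ and $q_\ell*P$ are the \emph{fans} of the column.
\end{itemize}

Let $K$ be the simplicial complex formed by $Z$, the triangulated boxes of all sheets, and all these tetrahedra. In every column, $p_s$ is adjacent to $q_t$ whenever $s\le t$; see Figure~\ref{fig:column}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[black!15] (1,0)--(2,1)--(1,2)--(2,3)--(3,3)--(2,2)--(3,1)--(2,0)--cycle;
\draw (0,0) rectangle (4,3);
\draw (0,1)--(4,1) (0,2)--(4,2);
\draw[very thick] (1,0)--(2,1)--(1,2)--(2,3) (2,0)--(3,1)--(2,2)--(3,3);
\draw (1,0)--(3,1) (2,1)--(2,2) (1,2)--(3,3);
\foreach \x in {0,...,4} \foreach \y in {0,...,3} \fill (\x,\y) circle (2pt);
\node[below] at (1,0) {$p_1$}; \node[below] at (2,0) {$q_1$};
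\node[above] at (2,3) {$p_4$}; \node[above] at (3,3) {$q_4$};
\draw[very thick] (7,0)--(7,3) (10,0)--(10,3);
\foreach \y in {0,...,3} {\draw (7,\y)--(10,\y); \fill (7,\y) circle (2pt); \fill (10,\y) circle (2pt);}
\draw (7,0)--(10,1) (7,1)--(10,2) (7,2)--(10,3);
\draw[dashed] (7,0)--(10,2) (7,0)--(10,3) (7,1)--(10,3);
\node[below] at (7,0) {$p_1$}; \node[below] at (10,0) {$q_1$};
\node[above] at (7,3) {$p_4$}; \node[above] at (10,3) {$q_4$};
\end{tikzpicture}
\caption{\textbf{Left}: a column with $\ell=4$ and its shaded ladder; the triangulation of the sides is omitted. \textbf{Right}: the graph on $P\cup Q$, with the long edges dashed.}\label{fig:column}
\end{figure}

\begin{theorem}\label{thm:alphaK}
For some outcome of the coins, $\alpha(K)=O(J^3L)$.
\end{theorem}
\begin{proof}
Call $(i,x)$ \emph{ordinary} if $4J<i\le r-4J$ and $2\le x\le L-2$. Only $O(JL)$ vertices of $K$ are not ordinary.

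An ordinary vertex $v$ satisfies $y_j(v)\equiv2\pmod4$ for exactly $J/4$ rounds $j$. In such a round, the horizontal segment of length $4$ centered at $v$ is a side of a box. Indeed, the row of $v$ has a row below it and a row above it in its sheet, and these span at least its first $3L/5$ and its last $3L/5$ respectively. So $v$ is the middle vertex of a row in $J/4$ columns. In each of them a coin, used by no other middle vertex, decides whether $v\in P$ or $v\in Q$.

A \emph{threshold vector} assigns to each column a number $\tau\in\{0,\dots,r\}$. A vertex \emph{obeys} the vector if, in every column, $s>\tau$ when the vertex is $p_s$, and $s\le\tau$ when it is $q_s$. For every stable set $I$ there is a threshold vector obeyed by all of $I$: in each column let $\tau$ be the largest $t$ with $q_t\in I$, or $0$ if there is none.

The columns do not depend on the coins, and there are $N\le4J^2L$ of them. Fix a threshold vector. Call an ordinary vertex \emph{good} if it meets the above condition in the $J/4$ columns where it is a middle vertex. These events are independent, and each has probability $2^{-J/4}\le1/n$. Hence the probability that at least $g$ vertices are good is at most $\binom ng n^{-g}\le1/g!\le2^{1-g}$. Take $g=\lceil N\log_2(r+1)\rceil+2$. By the union bound over the $(r+1)^N$ vectors, with probability at least $1/2$ no vector has $g$ good vertices. Then $\alpha(K)\le g+O(JL)=O(J^3L)$.
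\end{proof}

Fix such an outcome.

\begin{theorem}\label{thm:flagK}
The complex $K$ is flag. Every strip, side and fan is an induced subcomplex of $K$.
\end{theorem}
\begin{proof}
Call an edge between two different rows a \emph{cross edge}. If a cross edge $uv$ comes from round $j$, then its ends lie in one column of that round, so
\begin{equation}\label{eq:close}
|y_j(u)-y_j(v)|\le4 .
\end{equation}
For $u=(i,x)$ and $v=(i',x')$ with $i\ne i'$, the quantity
$$
y_j(u)-y_j(v)=x-x'+16j(a_i-a_{i'})
$$
changes by at least $16$ when $j$ changes. Thus \eqref{eq:close} holds for at most one $j$, and each cross edge comes from a unique round and a unique sheet.

We claim that the cross edges of a $3$-clique $uvw$ have the same round. The clique contains no connector and is not contained in a row. Suppose $u,v$ share a row and $uw$ has round $j$. Then $|y_j(v)-y_j(w)|\le5$, so $vw$ also has round $j$. Now suppose that $u,v,w$ lie in distinct rows $i,i',i''$, and that $uv,vw,wu$ have rounds $j_1,j_2,j_3$. Adding the three signed differences in \eqref{eq:close} gives
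$$
16\,\bigl|(j_1-j_3)a_i+(j_2-j_1)a_{i'}+(j_3-j_2)a_{i''}\bigr|\le12 ,
$$
so the integer inside vanishes. Its three coefficients sum to zero and have absolute value less than $J$. If exactly one is zero, then two of $a_i,a_{i'},a_{i''}$ are equal, which is false. If none is zero, we contradict Lemma~\ref{lem:behrend}. So $j_1=j_2=j_3$, as claimed.

Let $F$ be a clique with $|F|\ge3$. Its cross edges form a connected graph, so by the claim they all come from one sheet. If they are all rungs, then $F$ lies in two consecutive rows of the sheet. Since rungs do not cross, $F$ is a triangle of a strip.

Otherwise $F$ contains a long edge $p_sq_t$ of some column. Suppose $z\in F\setminus(P\cup Q)$. The ladders of a sheet are vertex-disjoint, so neither $zp_s$ nor $zq_t$ is long. Hence $t=s+2$, the vertex $z$ lies in the row between, and both edges are rungs. As $p_sz$ does not cross $q_sq_{s+1}$, the vertex $z$ is not to the right of $q_{s+1}$. As $zq_{s+2}$ does not cross $p_{s+1}p_{s+2}$, it is not to the left of $p_{s+1}$. So $z\in\{p_{s+1},q_{s+1}\}$, a contradiction. Therefore $F\subseteq P\cup Q$.

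By \eqref{eq:close}, every cross edge within a column belongs to the sheet of that column. So the graph on $P\cup Q$ consists of the two paths and the edges $p_{s'}q_{t'}$ with $s'\le t'$. In this graph every clique containing a long edge lies in one of our tetrahedra. This proves that $K$ is flag, and also that the fans are induced.

Let $D$ be a strip or a side. It suffices to show that every cross edge with both ends in $D$ is a rung of $D$. Indeed, the row edges with both ends in $D$ lie in $D$, and a triangle of the sheet whose boundary lies in the plane disc $D$ belongs to $D$.

A strip of round $j$ lies between rows $i$ and $i+\delta_j$. No other sheet contains both rows, because no other $\delta_{j'}$ divides $\delta_j$. So all edges between these rows are rungs of the strip. A cross edge with both ends in a side belongs to the sheet of that side. It is not long, since the side misses $P$ or $Q$. So it is a rung, and it lies in the side because the side meets each box in a convex set.
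\end{proof}

The next lemma fills a sphere at a cost that depends on a number of tiles, however many vertices the tiles have. A \emph{tiling} of a triangulated sphere or ball is a cover by subcomplexes that are balls of full dimension with disjoint interiors.

\begin{lemma}\label{lem:fill}
Let $M$ be a flag complex, and let $S\subseteq M$ be a sphere of dimension $1$ or $2$, tiled by $f\ge3$ induced subcomplexes of $M$. Then there is a ball $B$ with $\partial B=B\cap M=S$ and at most $6f$ interior vertices, such that $M\cup B$ is flag and $M$ is induced in it. If $\dim S=1$, then $B$ is tiled by $5f$ induced subcomplexes of $M\cup B$.
\end{lemma}
\begin{proof}
We first find a regular cell decomposition of $S$ with fewer than $6f$ cells, all of whose closed cells are induced in $M$. If $\dim S=1$, take the tiles and their endpoints.

If $\dim S=2$, the boundaries of the tiles form a plane graph whose $f$ faces are bounded by cycles. This graph is $2$-connected and is not a cycle. Take as cells its vertices of degree at least $3$, the paths into which these vertices cut it, and the tiles. By Euler's formula there are at most $(2f-4)+(3f-6)+f$ cells. Each of the paths lies in two tiles $D,D'$. A chord of the path in $M$ would lie in both tiles, as they are induced, and would close a cycle in $\partial D\cap\partial D'$. This would force $f=2$. So the paths are induced too.

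Take a cone $o*S$. For the closed cells $\sigma$, in order of increasing dimension, retriangulate $o*\sigma$ as the cone from a new vertex $b_\sigma$ over its boundary. The result is a ball $B$ with boundary $S$. Its faces are the subsets of the sets
$$
F\cup\{b_{\sigma_1},\dots,b_{\sigma_h}\}\quad\text{and}\quad\{o,b_{\sigma_1},\dots,b_{\sigma_h}\},
$$
where $\sigma_1\subsetneq\dots\subsetneq\sigma_h$ and $F$ is a face of $\sigma_1$. No face is added on the vertices of $M$.

Consider a clique of $M\cup B$ that contains a new vertex. Its vertices $b_\sigma$ come from a chain $\sigma_1\subsetneq\dots\subsetneq\sigma_h$. If it contains $o$, then it has no vertex in $M$. Otherwise its vertices in $M$ form a face of $M$ and all lie in $\sigma_1$, so they form a face of $\sigma_1$. In both cases the clique is a face of $B$.

If $\dim S=1$, then $B$ consists of the $f$ cones $b_\sigma*\sigma$ over the tiles and $4f$ further triangles. All of these are induced.
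\end{proof}

\begin{theorem}\label{thm:sphere}
The complex $K$ is an induced subcomplex of a flag $3$-sphere with $O(J^2L)$ additional vertices.
\end{theorem}
\begin{proof}
The sphere will be an open book with binding $Z$ and two pages for each sheet. We apply Lemma~\ref{lem:fill} repeatedly. After each application the complex is still flag, and induced subcomplexes remain induced.

\emph{The pages.} For each sheet take two discs with boundary $Z$. Draw the strips with $h$ odd in the first disc and those with $h$ even in the second, with the rungs as chords. This can be done without crossings. Indeed, $\delta_j$ is odd, so $Z$ traverses the two rows of a strip in opposite directions and the rungs of the strip are nested. Moreover, different strips in the same disc lie over disjoint arcs of $Z$.

The rest of each disc consists of polygons, bounded by arcs of $Z$ and by the first and last rungs of strips. Cut their boundaries into single edges and subpaths of rows, using at least three pieces per polygon and $O(r)$ pieces per disc. The pieces are induced, so we may fill each polygon by Lemma~\ref{lem:fill}.

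We obtain triangulated discs $D_1,\dots,D_{2T}$ with boundary $Z$, where $D_{2g-1}$ and $D_{2g}$ belong to the $g$th sheet. Each rung lies in only one strip, so any two of these discs meet exactly in $Z$. Each is tiled by $O(r)$ induced subcomplexes, namely its strips and the tiles of its polygons.

\emph{Between two sheets.} Fill each $2$-sphere $D_{2g}\cup D_{2g+1}$, with indices modulo $2T$, by Lemma~\ref{lem:fill}. Each filling uses $O(r)$ vertices.

\emph{Within a sheet.} The $2$-sphere $S=D_{2g-1}\cup D_{2g}$ contains all the columns of the $g$th sheet. For each column, go through its tetrahedra $\{p_s,p_{s+1},q_t,q_{t+1}\}$ in order of increasing $t-s$. When such a tetrahedron is reached, the current $2$-sphere contains its triangles $p_sp_{s+1}q_t$ and $p_{s+1}q_tq_{t+1}$. These belong to the ladder if $t=s+1$, and were created at earlier steps otherwise. Replace them by the other two triangles of the tetrahedron. This flips $p_{s+1}q_t$ to the long edge $p_sq_{t+1}$, which has not appeared before. At the end we have a $2$-sphere $S'$ in which every ladder has been replaced by its two fans.

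The sphere $S'$ is tiled by sides, fans and tiles of polygons. These are $O(L+r)=O(L)$ induced subcomplexes, so Lemma~\ref{lem:fill} fills $S'$ with a ball having $O(L)$ interior vertices. Now add the tetrahedra to this ball in the reverse order. Each meets the current ball in exactly two boundary triangles, because its edge $p_{s+1}q_t$ is not yet in the ball. So we obtain a ball with boundary $S$ that contains all tetrahedra of the sheet. This last step adds no face to the ambient complex, since the tetrahedra were already in $K$.

The final complex is flag, and it is the union of $2T$ balls with boundaries $D_g\cup D_{g+1}$. Cyclically consecutive balls meet in their common page, and all other pairs meet in $Z$. The join of $Z$ with a $2T$-cycle decomposes in the same way. Extending the identity of $Z$ first over the pages and then over the balls gives a homeomorphism to that join, which is $S^3$. We added $O(TL)=O(J^2L)$ vertices.
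\end{proof}

We now deduce the upper bound, using two elementary facts. Stellar subdivision of an edge preserves flagness~\cite{LN}, adds one vertex, and increases $\alpha$ by at most $1$. Suspension of a flag sphere preserves flagness and $\alpha$, so
\begin{equation}\label{eq:susp}
\alpha(d+1,n+2)\le\alpha(d,n).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
By \eqref{eq:susp}, and by enlarging $C$, we may assume that $d=4$ and $n$ is large. The sphere of Theorem~\ref{thm:sphere} has between $r(L+1)$ and $r(L+1)+c_0J^2L$ vertices, for an absolute constant $c_0$. Choose $L$ maximal with $r(L+1)+c_0J^2L\le n$. Since $J^2=o(r)$, we have $L=(1+o(1))n/r$. Also $n/r\ge J^2m$, so $L\ge40Jm$ as required.

A further $O(J^2L)$ edge subdivisions bring the number of vertices to exactly $n$. By Theorem~\ref{thm:alphaK} and Lemma~\ref{lem:behrend},
$$
\alpha(4,n)=O(J^3L)=O(J^3n/r)\le\sqrt n\,e^{O(\sqrt{\log n\log\log n})}.\qedhere
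$$
\end{proof}

\section{Lower bounds on $\alpha(d,n)$}\label{sec:lower}
Let $f_i$ be the number of $i$-dimensional faces of a simplicial $(d-1)$-sphere, with $f_{-1}=1$. Its $h$-numbers are defined by $f_{j-1}=\sum_{i=0}^j\binom{d-i}{j-i}h_i$. They satisfy $h_i\ge0$ and the Dehn--Sommerville relations $h_i=h_{d-i}$; see~\cite[Chapter II]{Stanley}. These relations are also used in~\cite{DFLWZ}, where the exponent $1/\lfloor d/2\rfloor$ arises in the maximization problem.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\Delta$ be a flag $(d-1)$-sphere on $n$ vertices, and put $\alpha=\alpha(\Delta)$ and $k=\lfloor d/2\rfloor\ge2$. For $i\le k$,
$$
\binom{d-i}{k+1-i}=\frac{d-k}{k+1-i}\binom{d-i}{k-i}\le(k+1)\binom{d-i}{k-i}.
$$
Also $h_{k+1}=h_{d-k-1}\le f_{k-1}$, since $d-k-1\le k$. Hence $f_k\le(k+2)f_{k-1}$.

Let $\ell_j=(j+1)f_j/f_{j-1}$. This is the average number of vertices in the link of a face with $j$ vertices. We have $\ell_0=n$ and $\ell_k\le(k+1)(k+2)$.

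Links in $\Delta$ are induced subcomplexes. So by Tur\'an's theorem, a link with $v$ vertices has at least $\frac12(v^2/\alpha-v)$ edges. Summing over the faces with $j$ vertices and using convexity, we get for $0\le j<k$
$$
\ell_{j+1}\ell_jf_{j-1}=(j+1)(j+2)f_{j+1}\ge f_{j-1}\bigl(\ell_j^2/\alpha-\ell_j\bigr).
$$
That is, $\ell_j\le\alpha(\ell_{j+1}+1)$. Iterating,
$$
n\le\alpha^k(\ell_k+k)\le(k^2+4k+2)\,\alpha^k\le(4\alpha)^k.\qedhere
$$
\end{proof}

\section{$\alpha(d,n)$ for large $d$}\label{sec:large}
We substitute a large sphere for each vertex of a small Ramsey graph, and iterate. All spheres here are PL, and we use standard facts on PL balls and spheres from~\cite{RoSa}. The first lemma follows Newman's idea~\cite{Newman} of placing a Ramsey graph in a cyclic polytope.

\begin{lemma}\label{lem:seed}
Fix $k\ge2$. For every large $r$ there is a flag PL $(2k-1)$-sphere $\Sigma$ with $O(r^k)$ vertices whose graph has an induced subgraph $H$ with $r$ vertices and $\alpha(H)\le r^{2/k}$.
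\end{lemma}
\begin{proof}
Spencer~\cite{Spencer} proved the Ramsey bound $R(k+1,t)=\Omega\bigl((t/\log t)^{(k+2)/2}\bigr)$. So for large $r$ there is an $r$-vertex graph $H$ with no clique of size $k+1$ and with $\alpha(H)\le r^{2/k}$.

The boundary of the cyclic $2k$-polytope on $V(H)$ has $O(r^k)$ faces, and every set of at most $k$ vertices is a face~\cite{Ziegler}. Hence it contains $\cl(H)$. Stellarly subdivide each of its faces $\sigma\notin\cl(H)$ by a new vertex $b_\sigma$, in order of decreasing dimension. The faces of the resulting sphere are those of $\cl(H)$ and the sets $F\cup\{b_{\sigma_1},\dots,b_{\sigma_h}\}$ with $F\in\cl(H)$ and $F\subseteq\sigma_1\subsetneq\dots\subsetneq\sigma_h$. These conditions can be checked on pairs of vertices, so the sphere is flag.
\end{proof}

\begin{lemma}\label{lem:subst}
Let $\Sigma$ be a flag PL $(a-1)$-sphere on $N$ vertices, and let $H$ be an induced subgraph of its graph with $r$ vertices. Let $\Delta$ be a flag PL $(b-1)$-sphere on $n'$ vertices, with $b\ge2$. Then there is a flag PL $(ab-1)$-sphere $\Theta$ with $bN+r(n'-2)$ vertices and
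$$
\alpha(\Theta)\le\alpha(H)\alpha(\Delta)+2bN .
$$
\end{lemma}
\begin{proof}
Let $\sigma=\{x_1,\dots,x_b\}$ be a face of a flag PL sphere, with link $\Lambda$. Put $z_1=x_1$, and for $i=2,\dots,b$ subdivide the edge $z_{i-1}x_i$ by a new vertex $z_i$. By induction, the link of $z_i$ at its creation is the join of the $0$-spheres $\{z_1,x_2\},\dots,\{z_{i-1},x_i\}$ with the original link of $\{x_1,\dots,x_i\}$. So $\lk(z_b)=O*\Lambda$, where $O$ is an octahedral $(b-2)$-sphere. The only original edge that is lost is $x_1x_2$.

Apply this to a facet of $\Delta$ and delete $z_b$. We get a flag PL ball $B$ whose boundary $O$ is induced. Its $n'-b$ interior vertices induce the same graph as they do in $\Delta$.

For a face $\sigma$ with $b$ vertices in any flag PL sphere, \emph{substitution at $\sigma$} means performing the subdivisions above and then replacing the star $z_b*O*\Lambda$ by a copy of $B*\Lambda$. The result is a PL sphere. It is flag, being the union of two flag complexes along the subcomplex $O*\Lambda$, which is induced in both. The number of vertices grows by $n'-2$. The interior of the copy of $B$ is complete to $\Lambda$, and the only old edge that is lost lies in $\sigma$.

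Start with the join of $b$ copies of $\Sigma$. For $u\in V(H)$, the $b$ copies of $u$ form a face $\sigma_u$. These faces are disjoint, and $\sigma_u$ is complete to $\sigma_v$ when $uv\in E(H)$. Substitute at each $\sigma_u$ in turn, and let $V_u$ be the interior vertex set of the corresponding copy of $B$. Call the result $\Theta$.

If $uv\in E(H)$ and $u$ is treated first, then $V_u$ becomes complete to $\sigma_v$. So $V_u$ lies in the link of $\sigma_v$, and later becomes complete to $V_v$. A stable set of $\Theta$ therefore meets at most $\alpha(H)$ of the sets $V_u$, each in at most $\alpha(\Delta)$ vertices. There are $bN+r(b-2)\le2bN$ other vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Say that $(b,\theta)$ is \emph{attained} if for every large $n$ there is a flag PL $(b-1)$-sphere on $n$ vertices with $\alpha=O(n^\theta)$. Cycles show that $(2,1)$ is attained. We claim that if $(b,\theta)$ is attained and $4/k\le\theta\le1$, then so is $(2kb,\theta')$, where $\theta'=\theta-\theta^2/(4k)$.

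Given a large $n$, let $r=\lceil n^{\theta/(2k)}\rceil$ and take $\Sigma$ and $H$ from Lemma~\ref{lem:seed}. Then $\Sigma$ has $N=O(n^{\theta/2})$ vertices. Apply Lemma~\ref{lem:subst} to a sphere $\Delta$ with $n'=\lfloor(n-bN)/r\rfloor+2$ vertices and $\alpha(\Delta)=O((n/r)^\theta)$. Fewer than $r$ further edge subdivisions give exactly $n$ vertices. Since $2/k\le\theta/2$, the resulting sphere has
$$
\alpha=O\bigl(r^{2/k}(n/r)^\theta+n^{\theta/2}\bigr)=O\bigl(n^\theta r^{-\theta/2}+n^{\theta/2}\bigr)=O(n^{\theta'}).
$$
This proves the claim.

We have $1/\theta'\ge1/\theta+1/(4k)$. So after at most $k^2$ steps we attain a pair $(b,\theta)$ with $\theta\le4/k$ and $b\le2(2k)^{k^2}$. The theorem now follows from \eqref{eq:susp}.
\end{proof}

\end{document}
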